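\documentclass[onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\EXP}{\mathbb{E}}
\newcommand{\PROB}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathfrak{M}_1}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{About Minimax Redundancy and Entropy on Arbitrary Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper characterizes the minimax redundancy of an arbitrary class of memoryless sources, over a countable or continuous alphabet, by a covering property of its one-dimensional marginals. We prove that the index of resolvability of \citet{BC91}, a classical upper bound, is always tight within a factor $e/(e-1)$, up to a term logarithmic in the redundancy. This factor is optimal. It follows that Kullback-Leibler entropy determines the order of the minimax redundancy of every class, and its exact first order term for slowly varying classes. No envelope, moment or convexity condition is needed. The comparison holds source by source and for every code, so it also yields necessary and sufficient conditions for adaptive coding. The proof freezes the predictor of a code at a random time, then turns the resulting prior into a cover at a logarithmic cost.
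\end{abstract}

\section{Introduction}

\subsection{From universal coding to covering}

This paper deals with two questions about memoryless sources. How large is the minimax redundancy of a given class? When can one code be minimax for many classes at once? Both have been answered for many particular families. We look for answers that hold in general.

The alphabet $\X$ is a standard Borel space. The reader may take $\X=\N$ and read integrals over $\X$ as sums. A memoryless source is identified with its marginal $P\in\M(\X)$, and $P^n$ is the law of its first $n$ symbols $X_{1:n}$. A \emph{class} is a non-empty set $\Lambda\subset\M(\X)$. A code is identified with a coding probability $Q_n\in\M(\X^n)$, and its redundancy on $P$ is the Kullback-Leibler divergence $D(P^n,Q_n)$. All logarithms are natural. The maximal and minimax redundancies are
\[
R^+(Q_n,\Lambda^n)=\sup_{P\in\Lambda}D(P^n,Q_n),\qquad
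R^+(\Lambda^n)=\inf_{Q_n}R^+(Q_n,\Lambda^n).
\]
Following \citet{BBG14}, we call $(Q_n)_n$ \emph{asymptotically adaptive} over a collection $(\Lambda_m)_{m\in\mathcal M}$ if, for every $m$,
\[
R^+(Q_n,\Lambda_m^n)\le(1+o_m(1))\,R^+(\Lambda_m^n).
\]
It is \emph{adaptive within a constant} if this holds with $O_m(1)$ in place of $1+o_m(1)$.

These definitions involve all distributions on $\X^n$. One would rather read the answer from the geometry of $\Lambda$ inside $\M(\X)$. Two notions of entropy serve this purpose. The first uses the Hellinger distance, $d_H^2(P,Q)=\int(\sqrt{\mathrm dP}-\sqrt{\mathrm dQ})^2$, which satisfies $d_H^2\le D$.

\begin{dfn}
The \emph{Hellinger entropy} $\mathcal H_\epsilon(\Lambda)$ is the logarithm of the least number of sets of $d_H$-diameter at most $\epsilon$ needed to cover $\Lambda$. The \emph{Kullback entropy} $\K_\epsilon(\Lambda)$ is the logarithm of the least $N$ for which there exist $q_1,\dots,q_N\in\M(\X)$, not necessarily in $\Lambda$, such that $\min_kD(P,q_k)\le\epsilon$ for all $P\in\Lambda$. Both entropies may be infinite.
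\end{dfn}

The classical bounds are the following.

\begin{thm}\label{thm:classical}\citep{HO97,YB99}
For every class $\Lambda$,
\[
\sup_{\epsilon>0}\min\Big(\mathcal H_\epsilon(\Lambda),\frac{n\epsilon^2}{8}\Big)-\ln2
\;\le\;R^+(\Lambda^n)\;\le\;\inf_{\epsilon>0}\big(\K_\epsilon(\Lambda)+n\epsilon\big).
\]
\end{thm}

The upper bound is an instance of the \emph{index of resolvability} of \citet{BC91}: name a source from a list, then encode the message as if that source had produced it.

\subsection{Redundancy and adaptivity over infinite alphabets}

The two sides of Theorem~\ref{thm:classical} have the same order when the divergence is comparable to a squared distance. This is so for densities bounded away from zero and infinity \citep{YB99}, and Gaussian location classes admit a similar treatment \citep{Mou23}. \citet{HO97} bound the redundancy from above by Hellinger entropy, in general with a logarithmic loss, when a R\'enyi divergence of order larger than $1$ to a fixed distribution is bounded over $\Lambda$. They leave the general case open. See \citet[Chapter 32]{PW25} for an overview, and \citet{Tang22} and \citet{CLMQZ26} for recent uses of Kullback covers.

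On infinite alphabets the gap is real. Rare symbols may cost many bits while hardly affecting Hellinger distances, and the lower bound in Theorem~\ref{thm:classical} can then miss the exponent of $n$ (Proposition~\ref{prop:sharp}). For arbitrary classes over $\N$, \citet{HS18} identify the limit of $R^+(\Lambda^n)/n$, which settles when the redundancy is sublinear but not how fast it then grows.

Rates and adaptivity have therefore been studied family by family, chiefly for the envelope classes of \citet{BGG09}. Building on \citet{Bon11}, \citet{BBG14} show that the Haussler-Opper lower bound is tight for envelopes with non-decreasing hazard rate, and that the auto-censuring code attains it adaptively. Heavier envelopes have required other lower bounds and other codes \citep{AJOS14,BGO15,BHBG16}.

Two general results come closest to ours. \citet{Rya10} shows that if a class of processes over a finite alphabet admits a consistent predictor, then some countable mixture is consistent. This does not relate redundancy to the geometry of marginals. \citet{JZV22} bound the Bayes redundancy of a \emph{fixed prior} from both sides by a rate-distortion function, using past observations as a lossy description of the source. The first step of our proof refines that idea. Their bounds concern random descriptions and averages over the source, whereas a cover must serve every source with one list.

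\subsection{Roadmap}

This paper shows that the \emph{upper} bound in Theorem~\ref{thm:classical} always has the right order. It follows from a statement about individual codes (Theorem~\ref{thm:main}): from any code one can build a list of memoryless sources whose resolvability, at every $P$, is at most $e/(e-1)$ times the redundancy of the code on $P$, up to a logarithmic term. Within this factor, universal and adaptive coding of memoryless sources are covering problems in $\M(\X)$.

Section~\ref{sec:dict} describes dictionaries and their resolvability. Section~\ref{sec:crit} relates them to Kullback entropy. The results are stated in Section~\ref{sec:main}. Section~\ref{sec:minimax} derives the statements on minimax redundancy and adaptivity from Theorem~\ref{thm:main}, and shows that the constant is optimal. Theorem~\ref{thm:main} itself is proved in Section~\ref{sec:proof}, which does not depend on Section~\ref{sec:minimax}. The remaining corollaries are proved in the Appendix.

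\section{Dictionaries and resolvability}\label{sec:dict}

\begin{dfn}
A \emph{dictionary} $\mathbf q$ is a finite or countable family of sources $q_k\in\M(\X)$ with lengths $L_k$ such that $\sum_ke^{-L_k}\le1$. For a real $s\ge1$, the \emph{resolvability} of a source and the \emph{minimax resolvability} of a class are
\[
\Res_s(P,\mathbf q)=\inf_k\big(L_k+sD(P,q_k)\big),\qquad
T_s(\Lambda)=\inf_{\mathbf q}\sup_{P\in\Lambda}\Res_s(P,\mathbf q).
\]
\end{dfn}

The index of Barron and Cover is $\Res_n/n$. A dictionary defines the mixture $Q_n^{\mathbf q}=\sum_ke^{-L_k}q_k^n/\sum_ke^{-L_k}$. These coding probabilities are consistent in $n$, so the code works online. Since $Q_n^{\mathbf q}\ge e^{-L_k}q_k^n$ for all $k$,
\begin{equation}\label{eq:mixture}
D(P^n,Q_n^{\mathbf q})\le\Res_n(P,\mathbf q),\qquad\text{hence}\qquad R^+(\Lambda^n)\le T_n(\Lambda).
\end{equation}

\begin{rem}
The minimax resolvability is an entropy with variable radii:
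\[
T_s(\Lambda)=\ln\,\inf\Big\{\sum_ke^{s\epsilon_k}\;:\;\epsilon_k\ge0,\ \Lambda\subset\bigcup_k\{P:D(P,q_k)\le\epsilon_k\}\Big\}.
\]
Indeed, given a cover with sum $Z$, take $L_k=\ln Z-s\epsilon_k$. Given a dictionary with resolvability less than $r$ on $\Lambda$, keep the entries with $L_k\le r$ and take $\epsilon_k=(r-L_k)/s$.
\end{rem}

\section{Critical entropy}\label{sec:crit}

\begin{dfn}
The \emph{critical entropy} of $\Lambda$ is $E_s(\Lambda)=\inf_{\epsilon>0}\max\big(\K_\epsilon(\Lambda),s\epsilon\big)$. The class is \emph{small} if $s\mapsto E_s(\Lambda)$ is finite and slowly varying at infinity.
\end{dfn}

Thus $E_n=n\epsilon_n$ whenever $\epsilon_n$ solves $\K_{\epsilon}=n\epsilon$. We omit $\Lambda$ when no confusion can arise. Clearly $E_s$ is non-decreasing and $E_s/s$ is non-increasing. As $\K_\epsilon$ is non-increasing in $\epsilon$,
\begin{equation}\label{eq:minmax}
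\min(\K_\epsilon,s\epsilon)\le E_s\le\max(\K_\epsilon,s\epsilon)\qquad\text{for all }\epsilon>0.
\end{equation}

\begin{prop}\label{prop:ET}
For all $s,s'\ge1$, we have $E_s\le T_s$ and $T_{s'}\le\inf_\epsilon(\K_\epsilon+s'\epsilon)\le(1+s'/s)E_s$.
\end{prop}

\begin{proof}
Suppose that a dictionary has $\Res_s<r$ on $\Lambda$. It has at most $e^r$ entries with $L_k\le r$, and they cover $\Lambda$ with radius $r/s$. Hence $E_s\le r$. Conversely, a minimal $\epsilon$-cover with equal lengths gives $T_{s'}\le\K_\epsilon+s'\epsilon\le(1+s'/s)\max(\K_\epsilon,s\epsilon)$.
\end{proof}

\section{Main result}\label{sec:main}

We use the shorthands
\[
c_{n,s}=1-\Big(1-\frac1s\Big)^n\ge1-e^{-n/s},\qquad\Phi(x)=x+9\ln(2+x)+C,
\]
where $C$ is a sufficiently large absolute constant. It depends neither on the alphabet nor on the message length. The main result is a converse to \eqref{eq:mixture}.

\begin{thm}\label{thm:main}
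For every coding probability $Q_n$ on $\X^n$ and every $s\ge1$, there exists a dictionary $\mathbf q$ such that, for all $P\in\M(\X)$,
\[
\Res_s(P,\mathbf q)\le\Phi\left(\frac{D(P^n,Q_n)}{c_{n,s}}\right).
\]
In particular, for $s=n$, $\Res_n(P,\mathbf q)\le\Phi\big(\tfrac{e}{e-1}D(P^n,Q_n)\big)$.
\end{thm}

Applied to a minimax code, it characterizes the minimax redundancy.

\begin{thm}\label{thm:minimax}
For every class $\Lambda$ and every $n$, the quantities $R^+(\Lambda^n)$, $T_n$ and $E_n$ are finite or infinite together. When they are finite,
\begin{gather}
R^+(\Lambda^n)\;\le\;T_n\;\le\;\Phi\Big(\frac{e}{e-1}R^+(\Lambda^n)\Big),\label{eq:RT}\\
\Big(1-\frac1e\Big)E_n-6\ln(2+E_n)-C\;\le\;R^+(\Lambda^n)\;\le\;2E_n.\label{eq:RE}
\end{gather}
The constant $e/(e-1)$ in \eqref{eq:RT} cannot be lowered.
\end{thm}

By Proposition~\ref{prop:ET}, the upper bound in Theorem~\ref{thm:classical} is at most $2E_n$. It is therefore tight for every class, up to absolute constants.

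At both ends of the scale of growth rates the constant factor disappears. A sequence $(a_n)$ is called regularly varying with index $\alpha$ if $a_{\lfloor un\rfloor}/a_n\to u^\alpha$ for all $u>0$.

\begin{cor}\label{cor:first}
Let $\Lambda$ be any class.
\begin{itemize}
\item[(i)] Assume that $E_n$ is finite and tends to infinity. If $E_n$ or $R^+(\Lambda^n)$ is regularly varying with index $0$ or $1$, then $R^+(\Lambda^n)\sim T_n\sim E_n$.
\item[(ii)] If $g(x)=\K_{1/x}$ is finite, unbounded and slowly varying, then $\Lambda$ is small and (i) applies. If moreover $g(xg(x))\sim g(x)$, then $R^+(\Lambda^n)\sim\K_{1/n}$.
\item[(iii)] $R^+(\Lambda^n)/n$ tends to $\inf\{\epsilon>0:\K_\epsilon<\infty\}$.
\end{itemize}
\end{cor}

The last condition in (ii) follows from the very slow variation used by \citet{BBG14}. With Hellinger entropy, that property gives a lower bound, and a matching upper bound needs further assumptions. With Kullback entropy it gives the exact first order term. On $\N$, part (iii) is another expression for the tail redundancy of \citet{HS18}.

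Since Theorem~\ref{thm:main} holds source by source, it also characterizes adaptivity. The collections below need be neither countable nor nested.

\begin{thm}\label{thm:adapt}
Let $(\Lambda_m)_{m\in\mathcal M}$ be classes such that $E_n(\Lambda_m)$ is finite and $E_n(\Lambda_m)/\ln\ln n\to\infty$ for each $m$.
\begin{itemize}
\item[(i)] Some sequence of codes is adaptive within a constant if and only if one dictionary $\mathbf q$, independent of $m$ and $n$, satisfies $\sup_{P\in\Lambda_m}\Res_n(P,\mathbf q)=O_m(E_n(\Lambda_m))$ for all $m$.
\item[(ii)] Assume that the classes are small. Some sequence of codes is asymptotically adaptive if and only if one dictionary satisfies $\sup_{P\in\Lambda_m}\Res_n(P,\mathbf q)\le(1+o_m(1))E_n(\Lambda_m)$ for all $m$.
\end{itemize}
In each case the online code $(Q_n^{\mathbf q})_n$ has the corresponding adaptivity property.
\end{thm}

At a fixed message length, the price of adaptivity can be expressed by entropies alone.

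\begin{cor}\label{cor:price}
Fix $n$ and a collection of classes with finite minimax redundancies. Let $\Lambda(r)$ be the union of the classes $\Lambda_m$ with $E_n(\Lambda_m)\le r$, and set $E_n(\emptyset)=0$. Then, up to absolute constant factors,
\[
\inf_{Q_n}\sup_m\frac{1+R^+(Q_n,\Lambda_m^n)}{1+R^+(\Lambda_m^n)}\;\asymp\;\sup_{r\ge0}\frac{1+E_n(\Lambda(r))}{1+r}.
\]
\end{cor}

The next corollary concerns the minimax estimation risk $\mathsf r_n=\inf_{\widehat P}\sup_{P\in\Lambda}\EXP_{P^n}D(P,\widehat P(X_{1:n}))$. It gives the rate of \citet{YB99} under a richness condition of their type, without any comparison between the divergence and a metric.

\begin{cor}\label{cor:risk}
If $0<\K_\epsilon<\infty$ for small $\epsilon$ and $\liminf_{\epsilon\to0}\K_{\epsilon/2}/\K_\epsilon>1$, then $\mathsf r_n\asymp E_n/n$ as $n$ tends to infinity.
\end{cor}

Finally, the proof transfers any redundancy bound for memoryless sources to sources with memory.

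\begin{cor}\label{cor:markov}
Let $\X$ be countable and let $Q_n$ be a coding probability on $(\X^{d+1})^n$. There exists a coding probability on $\X^{n+d}$ whose redundancy on every stationary Markov source of order $d$ is at most $\frac{e}{e-1}D(P^n,Q_n)$, where $P$ is the law of $d+1$ consecutive symbols of that source.
\end{cor}

\begin{rem}
These results concern expected redundancy, not worst-case regret, and we make no claim about computational efficiency. The optimality of $e/(e-1)$ refers to the resolvability. The actual redundancy of $Q_n^{\mathbf q}$ may be smaller than its resolvability.
\end{rem}

The proof of Theorem~\ref{thm:main} has two parts. Proposition~\ref{prop:freeze} turns a code into a prior that gives large mass to the Kullback neighborhoods of all sources that the code compresses well. This step accounts for the factor $1/c_{n,s}$. Proposition~\ref{prop:cover} turns such a prior into finite covers, and accounts for the logarithmic term.

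\section{Minimax redundancies}\label{sec:minimax}

In this section $R_n$ stands for $R^+(\Lambda^n)$.

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
Apply Theorem~\ref{thm:main} to codes whose maximal redundancy approaches $R_n$. As $\Phi$ is continuous and increasing,
\begin{equation}\label{eq:Ts}
E_s\le T_s\le\Phi\Big(\frac{R_n}{1-e^{-n/s}}\Big)\qquad\text{for all }s\ge1.
\end{equation}
On the other hand, $R_n\le T_n\le2E_n$ by \eqref{eq:mixture} and Proposition~\ref{prop:ET}. With $s=n$, this proves the claim on finiteness, \eqref{eq:RT}, and the upper bound in \eqref{eq:RE}.

If $x\le\Phi(y)$, then $y\ge x-9\ln(2+x)-C$, as one sees by separating the cases $y\ge x$ and $y<x$. This gives the lower bound in \eqref{eq:RE}. Optimality follows from Proposition~\ref{prop:sharp}(i) below, by taking $s=n$ and letting $M$, then $n$, tend to infinity.
\end{proof}

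\subsection{Regular variation and consequences}

\begin{proof}[Proof of Corollary~\ref{cor:first}]
(i) Let $n,s\to\infty$ with $n/s\to u\in(0,\infty)$. By \eqref{eq:Ts} and Proposition~\ref{prop:ET},
\begin{equation}\label{eq:sandwich}
(1-e^{-u}-o(1))\,T_s\le R_n\le T_n\le(1+u+o(1))\,E_s,
\end{equation}
and $E_s\le T_s$. If $E_n$ is regularly varying with index $\alpha$, the choice $s=\lfloor n/u\rfloor$ gives
\[
\frac{1-e^{-u}}{u^\alpha}\le\liminf\frac{R_n}{E_n}\le\limsup\frac{T_n}{E_n}\le\frac{1+u}{u^\alpha}.
\]
If $R_n$ is regularly varying with index $\alpha$, the choice $n=\lfloor us\rfloor$ with integer $s$ gives
\[
\frac{u^\alpha}{1+u}\le\liminf\frac{E_s}{R_s}\le\limsup\frac{T_s}{R_s}\le\frac{u^\alpha}{1-e^{-u}}.
\]
Each outer inequality holds for all $u>0$. For $\alpha\in\{0,1\}$ we have $\sup_uu^{-\alpha}(1-e^{-u})=\inf_uu^{-\alpha}(1+u)=1$, and (i) follows.

(ii) By \eqref{eq:minmax}, $E_s\to\infty$ and $x_s=s/E_s\to\infty$. The same inequalities give $g(x_s/2)\le E_s\le g(2x_s)$, so $E_s\sim g(x_s)$. For $k\ge1$, taking $\epsilon=1/(kx_s)$ yields
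\[
E_s\le E_{ks}\le\max(g(kx_s),E_s)\sim E_s.
\]
Hence $\Lambda$ is small. Moreover $n\sim x_ng(x_n)$, so the last condition gives $g(n)\sim g(x_n)\sim E_n$.

(iii) Let $\epsilon_*$ be the infimum. By \eqref{eq:minmax}, $E_n/n\to\epsilon_*$. Use (i) if $0<\epsilon_*<\infty$, and Theorem~\ref{thm:minimax} otherwise.
\end{proof}

\subsection{Optimality}

The following classes over $\N$ are variants of an example in \citet{HS18}. For $s\ge1$ and an integer $M\ge2$, let
\[
\Lambda_{s,M}=\Big\{P_x=\Big(1-\frac1s\Big)\delta_0+\frac1s\,\delta_x\;:\;1\le x\le M\Big\}.
\]

\begin{prop}\label{prop:sharp}
\mbox{}
\begin{itemize}
\item[(i)] For all $n,s,M$, we have $T_s(\Lambda_{s,M})=\ln M$ and $R^+(\Lambda_{s,M}^n)=c_{n,s}\ln M$.
\item[(ii)] Let $0<\alpha<1$, $M_j=\lceil\exp(j^\alpha)\rceil$ and $\Lambda=\bigcup_{j\ge1}\Lambda_{j,M_j}$. Then $T_n\ge n^\alpha$ and $R_n\sim\kappa_\alpha n^\alpha$, where $\kappa_\alpha=\max_{u>0}u^{-\alpha}(1-e^{-u})<1$. The lower bound in Theorem~\ref{thm:classical} is only $O(n^{\alpha/(1+\alpha)})$.
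\end{itemize}
\end{prop}

Thus the factor $1/c_{n,s}$ in Theorem~\ref{thm:main} is optimal for every $n$ and $s$, and Corollary~\ref{cor:first}(i) fails for every index in $(0,1)$.

\begin{proof}
(i) The uniform mixture of the $P_x^n$ has redundancy $c_{n,s}\ln M$ on each source, since $c_{n,s}$ is the probability that $x$ occurs in the message. This mixture minimizes the average redundancy, so it is minimax.

Let $q\in\M(\N)$ and $u=1-q(0)$. The inequality $y\ln(y/z)\ge y-z$, applied at the symbol $0$, gives $sD(P_x,q)\ge-\ln(sq(x))+su-1$. Hence
\[
\sum_{x=1}^Me^{-sD(P_x,q)}\le su\,e^{1-su}\le1.
\]
For any dictionary, $\sum_xe^{-\Res_s(P_x,\mathbf q)}\le\sum_ke^{-L_k}\sum_xe^{-sD(P_x,q_k)}\le1$. Therefore $T_s\ge\ln M$. Equality is reached by listing the class.

(ii) By (i), $T_n\ge\ln M_n\ge n^\alpha$ and $R_n\ge\sigma_n$, where $\sigma_n=\sup_jc_{n,j}\ln M_j$. We have $c_{n,j}\le\min(1,n/j)$, and $c_{n,j}\to1-e^{-u}$ when $n\to\infty$ and $n/j\to u$. Hence $\sigma_n\sim\kappa_\alpha n^\alpha$.

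For the upper bound, let $n\ge2$ and $J=\lceil n^{1/(1-\alpha)}\rceil$. Put $q(0)=1-1/n$ and $q(x)=1/(nx(x+1))$ for $x\ge1$. If $j>J$ and $P\in\Lambda_{j,M_j}$, then
\[
nD(P,q)\le2+\frac{2n}{j}\ln(M_j+1)=O(1).
\]
Averaging $q^n$ and the minimax codes of the first $J$ classes gives $R_n\le\sigma_n+O(\ln n)$.

Finally, the members of $\Lambda_{j,M_j}$ satisfy $d_H^2(P,\delta_0)\le2/j$. All those with $j\ge8/\epsilon^2$ lie in one set of diameter at most $\epsilon$. Hence $\mathcal H_\epsilon=O(\epsilon^{-2\alpha})$, which gives the last claim.
\end{proof}

\subsection{Adaptivity}

\begin{proof}[Proof of Theorem~\ref{thm:adapt}]
Sufficiency follows from \eqref{eq:mixture}, together with \eqref{eq:RE} for (i) and Corollary~\ref{cor:first}(i) for (ii).

Conversely, let $(Q_n)_n$ be given. For integers $0\le j\le i$, apply Theorem~\ref{thm:main} to $Q_{2^i}$ with $s=2^j$, and add $3\ln(i+2)$ to all lengths. As $\sum_{i\ge0}(i+1)/(i+2)^3\le1$, the union of these dictionaries is a dictionary $\mathbf q$.

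Fix $m$ and an integer $l\ge0$. Given $n$, take $j=\lceil\log_2n\rceil$, $i=j+l$ and $n'=2^i$, so that $n\le n'\le2^{l+1}n$. Since $\Res_n\le\Res_{2^j}$,
\[
\sup_{P\in\Lambda_m}\Res_n(P,\mathbf q)\le\Phi\bigg(\frac{R^+(Q_{n'},\Lambda_m^{n'})}{1-\exp(-2^l)}\bigg)+O(\ln\ln n).
\]
For (i), take $l=0$ and use $R^+(\Lambda_m^{n'})\le2E_{n'}(\Lambda_m)\le4E_n(\Lambda_m)$. For (ii), use $R^+(\Lambda_m^{n'})\sim E_{n'}(\Lambda_m)\sim E_n(\Lambda_m)$, then let $l$ tend to infinity. The dictionary does not depend on $l$.
\end{proof}

\section{From codes to dictionaries}\label{sec:proof}

In this section a \emph{prior} consists of a probability measure $\mu$ on $\X$, a probability space $(\Theta,W)$, and probability densities $q_\theta(x)$ with respect to $\mu$, jointly measurable in $(\theta,x)$. We identify distributions with their densities and write $d_H(\theta,\theta')$ for $d_H(q_\theta,q_{\theta'})$. The sets and functions built below are measurable by Fubini's theorem.

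\subsection{Frozen predictors}

Let the code generate its own message, stop it at a random time, and keep its current prediction of the next symbol. This defines a random memoryless source. With a suitable geometric law for the stopping time, the chain rule telescopes. The same recursion produces the constant $1-1/e$ in submodular maximization \citep{NWF78}.

\begin{prop}\label{prop:freeze}
For every $Q_n$ and $s\ge1$, there exists a prior with the following property. For every $P$ with $D(P^n,Q_n)<\infty$, some probability $\rho$ on $\Theta$ satisfies
\[
D(\rho,W)+s\int D(P,q_\theta)\dd\rho(\theta)\le\frac{D(P^n,Q_n)}{c_{n,s}}.
\]
\end{prop}

\begin{proof}
Let $\mu$ be the first marginal of $Q_n$. If $D(P^n,Q_n)$ is finite, then $P\ll\mu$ and $P^n\ll\mu^n$. Replacing the part of $Q_n$ that is singular to $\mu^n$ by a multiple of $\mu^n$ with the same mass does not increase any of these divergences. We may thus assume $Q_n\ll\mu^n$.

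Let $\Theta$ be the disjoint union of $\X^0,\X^1,\dots,\X^{n-1}$. For $\theta=x_{1:i}$, let $q_\theta$ be the conditional density of $X_{i+1}$ given $X_{1:i}=x_{1:i}$ under $Q_n$, with $q_\theta=1$ where this is undefined. Let $Q_{n,i}$ be the law of $X_{1:i}$ under $Q_n$. With $\beta=1-1/s$ and $0^0=1$, put
\[
\pi_i=\frac{\beta^{\,n-1-i}}{s\,c_{n,s}},\qquad W=\sum_{i=0}^{n-1}\pi_iQ_{n,i},\qquad\rho=\sum_{i=0}^{n-1}\pi_iP^i.
\]
The weights $\pi_i$ sum to $1$.

The numbers $D_i=D(P^i,Q_{n,i})$ are finite and $D_0=0$. We have $D(\rho,W)=\sum_i\pi_iD_i$, and the chain rule gives $\EXP_{P^i}D(P,q_{X_{1:i}})=D_{i+1}-D_i$. Therefore
\begin{align*}
D(\rho,W)+s\int D(P,q_\theta)\dd\rho(\theta)
&=\sum_{i=0}^{n-1}\pi_i\big(sD_{i+1}-(s-1)D_i\big)\\
&=\frac1{c_{n,s}}\sum_{i=0}^{n-1}\big(\beta^{\,n-1-i}D_{i+1}-\beta^{\,n-i}D_i\big)=\frac{D_n}{c_{n,s}}.\qedhere
\end{align*}
\end{proof}

\subsection{Smoothing and pairwise comparisons}

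The next proposition asserts that all sources whose neighborhood has prior mass at least $e^{-b}$ can be covered by little more than $e^b$ balls, of almost the same radius.

\begin{prop}\label{prop:cover}
There exists an absolute constant $C_0\ge1$ with the following property. Consider any prior and any $s,a,b\ge1$, and let $t=a+b$. There exist $N=\lceil C_0t^5e^b\rceil$ sources $\widehat q_1,\dots,\widehat q_N$ such that, for every $P\ll\mu$,
\[
W\{\theta:sD(P,q_\theta)\le a\}\ge e^{-b}\quad\Longrightarrow\quad\min_{i\le N}sD(P,\widehat q_i)\le a+4.
\]
\end{prop}

A sample from $W$ would serve any one source with high probability. Two obstacles prevent it from serving all of them. First, a source may put a tiny mass on symbols that the sampled densities neglect, and so lie at infinite divergence from all of them. We deal with this by smoothing. Second, the set of sources may be too rich for a union bound. We deal with this in Section~\ref{sec:random}, by replacing each source with a random test.

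Until Proposition~\ref{prop:cover} is proved, we fix the prior and $s,a,b$, and set
\[
\epsilon=\frac as,\qquad\eta=\frac1s=\frac\epsilon a,\qquad\gamma=\frac1{32a},\qquad B=b+2\ln(96a).
\]
Note that $\eta\le\epsilon\le a$ and $10\le B\le6t$. We say that $\theta$ and $\theta'$ are \emph{neighbors} if $d_H^2(\theta,\theta')\le4\epsilon$.

Let $V(\theta)=\{\theta':d_H^2(\theta,\theta')\le16\epsilon\}$. The smoothed version $\widehat q_\theta$ of $q_\theta$ is defined by
\[
f_\theta=\max\Big(q_\theta,\ \gamma\int_{V(\theta)}q_{\theta'}\dd W(\theta')\Big),\qquad\widehat q_\theta=\frac{f_\theta}{\int f_\theta\dd\mu}.
\]
If $0\le u<\gamma v$, then $(\sqrt v-\sqrt u)^2\ge(1-\sqrt\gamma)^2v\ge v/2$. Hence $(\gamma v-u)_+\le2\gamma(\sqrt v-\sqrt u)^2$ for all $u,v\ge0$. As $W(V(\theta))\le1$, it follows that
\begin{equation}\label{eq:mass}
\int f_\theta\dd\mu\le1+\int_{V(\theta)}\int(\gamma q_{\theta'}-q_\theta)_+\dd\mu\dd W(\theta')\le1+32\gamma\epsilon=1+\eta.
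\end{equation}

Densities will be compared through truncated log-likelihood ratios. Let $\psi(u,v)$ be $\ln(u/v)$ clipped to $[-B,B]$, with $\psi(0,0)=0$. Then $\psi(v,u)=-\psi(u,v)$.

Now let $P$, with density $p$, be a source such that
\begin{equation}\label{eq:A}
A=\{\theta:D(P,q_\theta)\le\epsilon\}\quad\text{satisfies}\quad W(A)\ge e^{-b}.
\end{equation}
Any two points of $A$ are neighbors. Define
\[
W_A=W(\cdot\mid A),\qquad\bar q=\int q_\theta\dd W_A(\theta),\qquad\Delta(\theta_0,\theta)=\EXP_P\,\psi\big(q_{\theta_0}(X),q_\theta(X)\big).
\]
By convexity $D(P,\bar q)\le\epsilon$. Hence $\bar q>0$ holds $P$-almost surely, $d_H^2(P,\bar q)\le\epsilon$, and $d_H^2(q_\theta,\bar q)\le4\epsilon$ for $\theta\in A$. We call $\theta_0\in A$ a \emph{pivot} for $P$ if
\begin{equation}\label{eq:pivot}
W_A\{\theta:\Delta(\theta_0,\theta)\le0\}\ge\frac14
\qquad\text{and}\qquad
\EXP_P\Big(\sqrt{q_{\theta_0}/\bar q}-1\Big)^2\le72\epsilon.
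\end{equation}

\begin{prop}\label{prop:pivot}
Assume \eqref{eq:A}.
\begin{itemize}
\item[(i)] The set of pivots has $W_A$-probability at least $1/6$.
\item[(ii)] If $\theta_0$ is a pivot and $\theta\in\Theta$ is a neighbor of $\theta_0$, then $D(P,\widehat q_\theta)\le\epsilon+\Delta(\theta_0,\theta)+2\eta$.
\item[(iii)] If $\theta_0\in A$ and $\theta\in\Theta$ is a neighbor of $\theta_0$, then $\EXP_P\,\psi(q_{\theta_0},q_\theta)^2\le40B^2\epsilon$.
\end{itemize}
\end{prop}

In (ii) and (iii), $\theta$ need not belong to $A$, and $D(P,q_\theta)$ may be infinite.

\begin{proof}
(i) As $\Delta$ is antisymmetric, $\{\Delta\le0\}$ has probability at least $1/2$ under $W_A\otimes W_A$. If the first condition in \eqref{eq:pivot} holds with $W_A$-probability $w$, then $w+(1-w)/4\ge1/2$, so $w\ge1/3$.

On $\{\bar q>0\}$, put $h=\int(\sqrt{q_\theta/\bar q}-1)^2\dd W_A(\theta)$. Then $h\le2$, because $q_\theta/\bar q$ has $W_A$-mean $1$. Using $p\le2\bar q+2(\sqrt p-\sqrt{\bar q})^2$,
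\[
\EXP_Ph\le2\int d_H^2(q_\theta,\bar q)\dd W_A(\theta)+4d_H^2(P,\bar q)\le12\epsilon.
\]
By Markov's inequality, the second condition in \eqref{eq:pivot} fails with $W_A$-probability at most $1/6$.

(ii) By the triangle inequality $A\subset V(\theta)$, so
\[
f_\theta\ge\max\big(q_\theta,\gamma e^{-b}\bar q\big).
\]
Let $Z=\ln(q_{\theta_0}/f_\theta)$ and $Y=q_{\theta_0}/\bar q$. Both are finite $P$-almost surely. We split $Z=\min(Z,B)+(Z-B)_+$.

The bound $f_\theta\ge q_\theta$ gives $\min(Z,B)\le\psi(q_{\theta_0},q_\theta)$. The bound $f_\theta\ge\gamma e^{-b}\bar q$ gives $Z-B\le\ln(Y/\lambda)$, where $\lambda=\gamma e^{B-b}=288a$. When $Y>\lambda$, we have $Y>4$ and
\[
\ln\frac Y\lambda\le\frac Y\lambda\le\frac4\lambda(\sqrt Y-1)^2.
\]
By \eqref{eq:pivot}, $\EXP_P(Z-B)_+\le288\epsilon/\lambda=\eta$. With \eqref{eq:mass}, we obtain
\[
D(P,\widehat q_\theta)=D(P,q_{\theta_0})+\EXP_PZ+\ln\int f_\theta\dd\mu\le\epsilon+\Delta(\theta_0,\theta)+2\eta.
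\]

(iii) For all $p,u,v\ge0$,
\[
p\,\psi(u,v)^2\le4B^2\big[(\sqrt p-\sqrt u)^2+(\sqrt p-\sqrt v)^2\big].
\]
To check this, assume $p>0$. If $\min(u,v)\le p/4$, the bracket is at least $p/4$. Otherwise $|\ln(u/v)|\le4|\sqrt u-\sqrt v|/\sqrt p$, so the left side is at most $32$ times the bracket, and $32\le4B^2$. Now integrate, using $d_H^2(P,q_{\theta_0})\le\epsilon$ and $d_H^2(P,q_\theta)\le9\epsilon$.
\end{proof}

\subsection{Random covering}\label{sec:random}

We draw the centers at random, as is done for $\epsilon$-nets \citep{HW87}. Uniformity in $P$ comes from sampling and a change of measure. This device is adapted from margin bounds for voting classifiers \citep{SFBL98,LSM01}.

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
\emph{Step 1: tests.} Let $\ell=\lceil81a^2B^2\ln(200N)/\epsilon\rceil$. Since $B\le6t$, $\epsilon\le a$ and $\ln(200N)\le t(6+\ln(400C_0))$, we have
\begin{equation}\label{eq:N}
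b+\ell\epsilon+\ln2\le3000\,t^5\big(6+\ln(400C_0)\big)\le\frac{Ne^{-b}}{160},
\end{equation}
provided that $C_0$ is a large enough absolute constant.

A \emph{test} is a point $y=(\theta_0,x_{1:\ell})\in\Theta\times\X^\ell$. It defines
\[
\widehat\Delta_y(\theta)=\frac1\ell\sum_{j=1}^\ell\psi\big(q_{\theta_0}(x_j),q_\theta(x_j)\big),\qquad
S_y=\big\{\theta:\theta\text{ is a neighbor of }\theta_0,\ \widehat\Delta_y(\theta)\le\eta\big\}.
\]
The test is \emph{large} if $W(S_y)\ge e^{-b}/8$. Let $\nu$ be the law of $y$ when $\theta_0\sim W$ and, given $\theta_0$, $x_{1:\ell}\sim q_{\theta_0}^\ell$. None of these objects depends on a source $P$.

\emph{Step 2: choice of the centers.} Draw $\theta_1,\dots,\theta_N$ independently from $W$. Let $F$ be the set of large tests $y$ such that $S_y$ contains none of $\theta_1,\dots,\theta_N$. A fixed test belongs to $F$ with probability at most $\exp(-Ne^{-b}/8)$. By Fubini's theorem, there is a realization for which
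\begin{equation}\label{eq:F}
\nu(F)\le\exp(-Ne^{-b}/8).
\end{equation}
We fix this realization and put $\widehat q_i=\widehat q_{\theta_i}$.

\emph{Step 3: change of measure.} Let $P$ be any source satisfying \eqref{eq:A}, and let $\nu_P=W_A\otimes P^\ell$. By the chain rule,
\[
D(\nu_P,\nu)=\ln\frac1{W(A)}+\ell\int D(P,q_\theta)\dd W_A(\theta)\le b+\ell\epsilon.
\]
The data processing inequality gives $\nu_P(F)\ln(1/\nu(F))\le D(\nu_P,\nu)+\ln2$. By \eqref{eq:N} and \eqref{eq:F},
\[
\nu_P(F)\le\frac1{20}.
\]

\emph{Step 4: a successful test.} Draw $y$ from $\nu_P$ and condition on $\theta_0$, assumed to be a pivot. For each fixed neighbor $\theta$ of $\theta_0$, Bernstein's inequality \citep[Chapter 2]{BLM13} and Proposition~\ref{prop:pivot}(iii) give
\begin{equation}\label{eq:bernstein}
\PROB\big\{|\widehat\Delta_y(\theta)-\Delta(\theta_0,\theta)|>\eta\big\}
\le2\exp\Big(-\frac{\ell\eta^2}{80B^2\epsilon+4B\eta/3}\Big)
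\le2\exp\Big(-\frac{\ell\epsilon}{81a^2B^2}\Big)\le\frac1{100N}.
\end{equation}
This has two consequences.

First, let $A_0=\{\theta\in A:\Delta(\theta_0,\theta)\le0\}$. Then $W(A_0)\ge e^{-b}/4$ by \eqref{eq:pivot}. Each point of $A_0$ lies outside $S_y$ with probability at most $1/100$. By Markov's inequality, $W(A_0\setminus S_y)\le W(A_0)/2$ with probability at least $0.98$, and in that case $y$ is large.

Second, by a union bound, with probability at least $0.99$ every $\theta_i$ that is a neighbor of $\theta_0$ satisfies
\begin{equation}\label{eq:accurate}
\Delta(\theta_0,\theta_i)\le\widehat\Delta_y(\theta_i)+\eta.
\end{equation}

We now remove the conditioning. By Proposition~\ref{prop:pivot}(i), the event that $\theta_0$ is a pivot, that $y$ is large, and that \eqref{eq:accurate} holds for all neighboring $\theta_i$, has $\nu_P$-probability at least $0.97/6>1/20$. It therefore contains a test $y\notin F$. As this test is large, $S_y$ contains some $\theta_i$, and \eqref{eq:accurate} yields $\Delta(\theta_0,\theta_i)\le2\eta$. By Proposition~\ref{prop:pivot}(ii),
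\[
D(P,\widehat q_i)\le\epsilon+4\eta=\frac{a+4}s.\qedhere
\]
\end{proof}

\subsection{Assembling the dictionary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the prior given by Proposition~\ref{prop:freeze}. For each pair of integers $a,b\ge1$, take the $N_{a,b}$ sources given by Proposition~\ref{prop:cover}, and assign to each the length
\[
\ln N_{a,b}+3\ln(a+b)\le b+8\ln(a+b)+\ln(2C_0).
\]
Since $\sum_{a,b\ge1}(a+b)^{-3}\le1$, this defines a dictionary $\mathbf q$.

Let $P$ be such that $G=D(P^n,Q_n)/c_{n,s}$ is finite. By the Gibbs variational inequality and Proposition~\ref{prop:freeze},
\[
-\ln\int e^{-sD(P,q_\theta)}\dd W(\theta)\le D(\rho,W)+s\int D(P,q_\theta)\dd\rho(\theta)\le G.
\]
Let $J=\lceil G\rceil+1$ and $w_a=W\{\theta:sD(P,q_\theta)\le a\}$. Splitting the integral according to the value of $sD(P,q_\theta)$ gives
\[
e^{-G}\le\sum_{a=1}^Je^{1-a}w_a+e^{-J}.
\]
As $e^{-J}\le e^{-G}/2$, some $a\le J$ satisfies $w_a\ge e^{a-1-G}/(2J)$. Let $b=\lfloor\ln(1/w_a)\rfloor+1$. Then $w_a\ge e^{-b}$, and
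\[
t=a+b\le G+2+\ln(2G+4)\le3(G+2).
\]
By Proposition~\ref{prop:cover},
\[
\Res_s(P,\mathbf q)\le t+8\ln t+\ln(2C_0)+4\le G+9\ln(2+G)+C
\]
for an absolute constant $C$.
\end{proof}

\appendix

\subsection{Proof of Corollary~\ref{cor:price}}

By \eqref{eq:RE}, there is an absolute constant $C_1\ge1$ such that every class satisfies
\[
(1+E_n)/C_1\le1+R^+(\Lambda^n)\le2(1+E_n).
\]
Denote the left side of the corollary by $\Pi$ and the right side by $\Pi'$. Both are at least $1$.

Suppose that a code $Q_n$ achieves the ratio $\pi$. If $\Lambda(r)$ is not empty, then $1+R^+(Q_n,\Lambda(r)^n)\le2\pi(1+r)$, so $1+E_n(\Lambda(r))\le2C_1\pi(1+r)$. Hence $\Pi'\le2C_1\Pi$.

Conversely, assume $\Pi'<\infty$. For each integer $r\ge1$, choose a code with maximal redundancy at most $2\Pi'(1+r)$ on $\Lambda(r)$. Let $Q_n$ be the mixture of these codes with weights $2^{-r}$. Given $m$, take $r=\lfloor E_n(\Lambda_m)\rfloor+1$. Then
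\[
1+R^+(Q_n,\Lambda_m^n)\le3\Pi'(1+r)\le6\Pi'(1+E_n(\Lambda_m))\le6C_1\Pi'\big(1+R^+(\Lambda_m^n)\big).
\]

\subsection{Proof of Corollary~\ref{cor:risk}}

The upper bound is that of \citet{YB99}. Given a code on $\X^{n+1}$, estimate $P$ by the average of its $n+1$ successive predictions. Convexity and the chain rule give
\[
\mathsf r_n\le\frac{R^+(\Lambda^{n+1})}{n+1}\le\frac{2E_{n+1}}{n+1}\le\frac{2E_n}n.
\]

For the lower bound, encode the first $n$ symbols with an almost minimax code, and the next $(k-1)n$ symbols with the source estimated from the first $n$. This shows that
\[
R^+(\Lambda^{kn})\le R^+(\Lambda^n)+(k-1)n\,\mathsf r_n.
\]
By assumption, there is an integer $j$ such that $\K_{2^{-j}\epsilon}\ge6\K_\epsilon$ for all small $\epsilon$. Moreover $E_n\to\infty$ and $E_n/n\to0$. Take $\epsilon=E_n/(2n)$, so that $\K_\epsilon\ge E_n$ by \eqref{eq:minmax}, and take $k=12\cdot2^j$. For large $n$, \eqref{eq:minmax} gives
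\[
E_{kn}\ge\min\big(\K_{2^{-j}\epsilon},\,kn2^{-j}\epsilon\big)\ge6E_n.
\]
By \eqref{eq:RE}, for large $n$ we have $R^+(\Lambda^{kn})\ge3E_n$ and $R^+(\Lambda^n)\le2E_n$. Hence $\mathsf r_n\ge E_n/(kn)$.

\subsection{Proof of Corollary~\ref{cor:markov}}

Apply Proposition~\ref{prop:freeze} on the alphabet $\X^{d+1}$ with $s=n$. Define a law $\mathbb Q_\theta$ on $\X^{n+d}$ as follows. The first $d+1$ symbols are drawn from $q_\theta$. Each further symbol is drawn from the conditional law, under $q_\theta$, of the last coordinate given the previous $d$ symbols, chosen arbitrarily where it is undefined. The code is $\widetilde Q=\int\mathbb Q_\theta\dd W(\theta)$.

Let $\PROB$ be the law of $n+d$ symbols of the Markov source, and assume $D(P^n,Q_n)<\infty$. By the chain rule and stationarity, the first block contributes $D(P,q_\theta)$ to $D(\PROB,\mathbb Q_\theta)$, and each of the $n-1$ further symbols contributes at most as much. With $\rho$ as in Proposition~\ref{prop:freeze}, the data processing inequality gives
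\[
D(\PROB,\widetilde Q)\le D(\rho,W)+\int D(\PROB,\mathbb Q_\theta)\dd\rho(\theta)
\le D(\rho,W)+n\int D(P,q_\theta)\dd\rho(\theta)\le\frac e{e-1}D(P^n,Q_n).
\]

\begin{thebibliography}{99}

\bibitem[Acharya et~al.(2014)]{AJOS14}
J.~Acharya, A.~Jafarpour, A.~Orlitsky, and A.~T. Suresh, ``Universal compression of envelope classes: tight characterization via Poisson sampling,'' arXiv:1405.7460, 2014.

\bibitem[Barron and Cover(1991)]{BC91}
A.~R. Barron and T.~M. Cover, ``Minimum complexity density estimation,'' \emph{IEEE Trans. Inform. Theory}, vol.~37, pp.~1034--1054, 1991.

\bibitem[Ben-Hamou et~al.(2016)]{BHBG16}
A.~Ben-Hamou, S.~Boucheron, and E.~Gassiat, ``Pattern coding meets censoring: (almost) adaptive coding on countable alphabets,'' arXiv:1608.08367, 2016.

\bibitem[Bontemps(2011)]{Bon11}
D.~Bontemps, ``Universal coding on infinite alphabets: exponentially decreasing envelopes,'' \emph{IEEE Trans. Inform. Theory}, vol.~57, pp.~1466--1478, 2011.

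\bibitem[Bontemps et~al.(2014)]{BBG14}
D.~Bontemps, S.~Boucheron, and E.~Gassiat, ``About adaptive coding on countable alphabets,'' \emph{IEEE Trans. Inform. Theory}, vol.~60, pp.~808--821, 2014. arXiv:1202.0258.

\bibitem[Boucheron et~al.(2009)]{BGG09}
S.~Boucheron, A.~Garivier, and E.~Gassiat, ``Coding on countably infinite alphabets,'' \emph{IEEE Trans. Inform. Theory}, vol.~55, pp.~358--373, 2009.

\bibitem[Boucheron et~al.(2013)]{BLM13}
S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem[Boucheron et~al.(2015)]{BGO15}
S.~Boucheron, E.~Gassiat, and M.~I. Ohannessian, ``About adaptive coding on countable alphabets: max-stable envelope classes,'' \emph{IEEE Trans. Inform. Theory}, vol.~61, pp.~4948--4967, 2015.

\bibitem[Compton et~al.(2026)]{CLMQZ26}
S.~Compton, G.~Lugosi, J.~Mourtada, J.~Qian, and N.~Zhivotovskiy, ``Ratio covers of convex sets and optimal mixture density estimation,'' arXiv:2602.16142, 2026.

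\bibitem[Haussler and Opper(1997)]{HO97}
D.~Haussler and M.~Opper, ``Mutual information, metric entropy and cumulative relative entropy risk,'' \emph{Ann. Statist.}, vol.~25, pp.~2451--2492, 1997.

\bibitem[Haussler and Welzl(1987)]{HW87}
D.~Haussler and E.~Welzl, ``$\epsilon$-nets and simplex range queries,'' \emph{Discrete Comput. Geom.}, vol.~2, pp.~127--151, 1987.

\bibitem[Hosseini and Santhanam(2018)]{HS18}
M.~Hosseini and N.~Santhanam, ``Tail redundancy and its characterization of compression of memoryless sources,'' arXiv:1809.07005, 2018.

\bibitem[Jeon et~al.(2022)]{JZV22}
H.~J. Jeon, Y.~Zhu, and B.~Van Roy, ``An information-theoretic framework for supervised learning,'' arXiv:2203.00246, 2022.

\bibitem[Langford et~al.(2001)]{LSM01}
J.~Langford, M.~Seeger, and N.~Megiddo, ``An improved predictive accuracy bound for averaging classifiers,'' in \emph{Proc. Int. Conf. Machine Learning}, 2001.

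\bibitem[Mourtada(2023)]{Mou23}
J.~Mourtada, ``Universal coding, intrinsic volumes, and metric complexity,'' arXiv:2303.07279, 2023.

\bibitem[Nemhauser et~al.(1978)]{NWF78}
G.~L. Nemhauser, L.~A. Wolsey, and M.~L. Fisher, ``An analysis of approximations for maximizing submodular set functions, I,'' \emph{Math. Programming}, vol.~14, pp.~265--294, 1978.

\bibitem[Polyanskiy and Wu(2025)]{PW25}
Y.~Polyanskiy and Y.~Wu, \emph{Information Theory: From Coding to Learning}. Cambridge University Press, 2025.

\bibitem[Ryabko(2010)]{Rya10}
D.~Ryabko, ``On finding predictors for arbitrary families of processes,'' \emph{J. Mach. Learn. Res.}, vol.~11, pp.~581--602, 2010.

\bibitem[Schapire et~al.(1998)]{SFBL98}
R.~E. Schapire, Y.~Freund, P.~Bartlett, and W.~S. Lee, ``Boosting the margin: a new explanation for the effectiveness of voting methods,'' \emph{Ann. Statist.}, vol.~26, pp.~1651--1686, 1998.

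\bibitem[Tang(2022)]{Tang22}
J.~Tang, ``Divergence covering,'' Ph.D. thesis, Massachusetts Institute of Technology, 2022.

\bibitem[Yang and Barron(1999)]{YB99}
Y.~Yang and A.~R. Barron, ``Information-theoretic determination of minimax rates of convergence,'' \emph{Ann. Statist.}, vol.~27, pp.~1564--1599, 1999.

\end{thebibliography}
\end{document}
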